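\documentclass[a4paper,11pt,oneside,reqno]{amsart}

\usepackage[heightrounded]{geometry}
\usepackage{amsmath,amssymb,bm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=1cm}

\newcommand{\defit}[1]{\textsf{#1}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\htop}{\mathfrak X}
\newcommand{\cI}{\mathcal I}
\renewcommand{\vec}[1]{\bm{#1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\title[Factorizations and Class Groups of Banff Cluster Algebras]{Factorizations and Class Groups of Banff Cluster Algebras: An Elementary Approach}
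\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pompili and Smertnig: the class group of a Banff cluster algebra, its factoriality, and all factorizations of a given element can be determined algorithmically.
Factorizations are found without the class group, from a bound on denominators that needs one mutation in each direction.
The class group is found by factoring only the exchange polynomials along one sequence of mutations.
The proof extends to all locally acyclic cluster algebras, with no cover given in advance.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An element of a cluster algebra may be a product of atoms in several essentially different ways.
If the algebra is a Krull domain, this happens precisely when its divisor class group is nontrivial.
One would therefore like to know the class group, and to be able to list the factorizations of any given element.

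The study of factorial cluster algebras goes back to Geiss, Leclerc, and Schr\"oer \cite{GLS13}.
Garcia Elsener, Lampe, and Smertnig determined the class group in the acyclic case \cite{GELS19}.
For upper cluster algebras of full rank, Cao, Keller, and Qin characterized factoriality \cite{CKQ24}, and Pompili determined the class group \cite{Pom23}.
In these cases the answer is visible in a single seed.

Muller's Banff algorithm \cite[\S5]{M13} singles out a class of cluster algebras that is much larger than the acyclic one and allows arbitrary rank.
For this class, Pompili and Smertnig recently proved the following \cite[Theorem~1.1]{PS26}.
The terminology is recalled in Section~\ref{s:prelim}.

\begin{theorem}\label{t:main}
Let $D$ be a computable Krull domain with splitting algorithm \textup(for instance $\bZ$, $\bQ$, $\overline{\bQ}$, or a finite field\textup), and let $\bP$ be a computable semifield.
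Assume that the group $\bP$ is finitely generated \textup(as in the tropical case\textup), or that $D\bP$ is itself a computable Krull domain with splitting algorithm.
Given a seed with a Banff exchange matrix, and with cluster algebra $A$ over $D$, one can algorithmically
\begin{enumerate}
\item determine $\Cl(A)$,
\item decide if $A$ is factorial, and
\item list all factorizations into atoms of a given nonzero $a\in A$, up to order and associates.
\end{enumerate}
\end{theorem}

The statement printed in \cite{PS26} mentions neither the splitting algorithm nor the assumption on $\bP$.
Both are used in its proof, which applies \cite[Theorem~4.14]{PS26} to the ground ring $D\bP$; see also \cite[Corollary~5.9]{PS26}.
So Theorem~\ref{t:main} contains every case proved there.
Without either assumption the statement is false (Section~\ref{ss:hypotheses}).

The proof in \cite{PS26} develops a theory of finite Laurent intersection rings (FLIRs), and identifies Banff algebras as FLIRs by way of freezings and iterated FLIRs.
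It then transports a computable divisor theory from the ground ring to polynomial rings, to Laurent polynomial rings, and to FLIRs.
The main step is to compute the class of an arbitrary prime divisor, using Nagata's Theorem and two-element generating sets of divisorial ideals.
Factorizations come last: one finds the principal divisors below $\dv(a)$ and then their generators.

We show that this apparatus can be avoided, because the exchange relations give direct access to both problems.
\begin{itemize}[leftmargin=0.75cm]
\item A factor of $a$ in $A$ is a constant times a Laurent monomial times a polynomial factor of $a$.
One mutation in direction $i$ bounds the exponent of $x_i$ (Lemma~\ref{l:bound}).
This leaves finitely many candidates, so part (3) reduces to testing membership in $A$.
No prime divisor of $A$ enters the argument.
\item Along a sequence of mutations, a new prime divisor can only appear as a factor of the current exchange polynomial (Lemma~\ref{l:primes}).
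Eliminating generators then presents $\Cl(A)$.
Only binomials are factored, and the class of a general prime divisor is never computed.
\end{itemize}
The remaining ingredient is that $A$ is the intersection of finitely many of its Laurent polynomial rings, which we prove in Section~\ref{s:cover}.
We quote only the Laurent phenomenon and textbook facts on Krull domains and polynomial factorization.
We make no claims about running times.

Several ideas are taken from earlier work.
The argument in Section~\ref{s:cover} is Muller's \cite{M13,M14}, rewritten without freezings, and its use for computations is due to \cite{PS26}.
Lemma~\ref{l:bound} is an effective form of Pompili's theorem that cluster algebras are finite factorization domains \cite{Pom23}.
The divisibility of coefficients behind it goes back to \cite[\S4]{BFZ05} and is also exploited in \cite{CKQ24}.
Testing a finite list of candidate factors is Kronecker's method; compare \cite{AAZ90,EMR14}.
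The formula in Proposition~\ref{p:class} is \cite[Theorem~3.7]{PS26}, which extends \cite[Theorem~3.1]{GELS19}; our proof is a direct form of Nagata's argument.
Sorting prime divisors by the first chart in which they occur is from \cite[Lemma~4.15]{PS26}.

The proof of Theorem~\ref{t:main} ends in Section~\ref{s:class}.
In Section~\ref{s:final} we extend the theorem to all locally acyclic cluster algebras, extend part (3) to all cluster algebras that equal their upper cluster algebra, and recover the results of \cite{PS26} on computing in FLIRs.

\section{Preliminaries}\label{s:prelim}

We write $[1,n]=\{1,\dots,n\}$ and use multi-index notation for monomials.
A \defit{factor} of a nonzero element $a$ of a domain $S$ is a nonzero $b\in S$ with $a/b\in S$.
The word \emph{divisor} is reserved for elements of divisor groups.

\subsection{Krull Domains and Class Groups}

Let $S$ be a Krull domain.
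We identify each height-one prime of $S$ with its normalized valuation and write $\htop(S)$ for the set of these \defit{prime divisors}.
The group $\Div(S)$ is free abelian on $\htop(S)$, a nonzero element $g$ of the field of fractions has the divisor $\dv_S(g)=(v(g))_{v\in\htop(S)}$, and $\Cl(S)$ is the cokernel of $\dv_S$.
We have $g\in S$ if and only if $\dv_S(g)\ge0$, and $S$ is factorial if and only if $\Cl(S)=0$.
We need three standard facts \cite[\S12]{Mat86}, \cite{Fos73}.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{k:family}
Let $V$ be a set of normalized discrete valuations on the field of fractions of a domain $S$, almost all of which vanish at any given nonzero element.
If $S$ is the intersection of their valuation rings, then $S$ is a Krull domain and $\htop(S)\subseteq V$.
\item\label{k:local}
If $S$ is a Krull domain and $0\ne z\in S$, then $\htop(S[z^{-1}])=\{\,v\in\htop(S):v(z)=0\,\}$.
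\item\label{k:laurent}
If $R$ is a Krull domain with field of fractions $K$, then $R[\vec x^{\pm1}]$ is a Krull domain.
Its prime divisors are the multiplicities of the prime elements of $K[\vec x^{\pm1}]$, together with the Gauss extensions $\sum c_{\vec m}\vec x^{\vec m}\mapsto\min_{\vec m}w(c_{\vec m})$ of the $w\in\htop(R)$.
\end{enumerate}

\subsection{Computability}\label{ss:computable}

Following \cite[Definition~4.1]{PS26}, a Krull domain $R$ is \defit{computable} if its elements and its prime divisors are computably enumerated, with decidable equality, and if the ring operations, the map $\dv_R$, the group $\Cl(R)$, and the map $\Div(R)\to\Cl(R)$ are computable.
It has a \defit{splitting algorithm} if univariate polynomials over its field of fractions $K$ can be factored.
By Kronecker's substitution, multivariate polynomials over $K$ can then be factored too \cite[\S42]{vdW}.

For such a ring, membership of an element of $K$ in $R$ is decidable, and hence so is membership of an element of $K(\vec x)$ in $R[\vec x^{\pm1}]$.
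By \ref{k:laurent}, we can list the prime divisors of $R[\vec x^{\pm 1}]$ that are positive on a given nonzero Laurent polynomial, and we can evaluate each of them on $K(\vec x)^\times$.
We can also list the factors of a nonzero $c\in R$ up to associates: for each of the finitely many divisors $0\le\mathfrak a\le\dv_R(c)$ of trivial class, search $R$ for an element with divisor $\mathfrak a$ (as in \cite[\S4.1]{PS26}).

\subsection{Cluster Algebras}\label{ss:cluster}

A seed of rank $n$ consists of a cluster $(x_1,\dots,x_n)$, coefficients $y_1,\dots,y_n\in\bP$, and a skew-symmetrizable integer matrix $B=(b_{ij})$; see \cite{FZ02} or \cite[\S2]{M14}.
We write $i\to j$ if $b_{ij}>0$.
Mutation at $k$ replaces $x_k$ by $x_k'=f_k/x_k$, where
\begin{equation}\label{e:exchange}
f_k=\frac{y_k}{y_k\oplus1}\prod_{i\to k}x_i^{|b_{ik}|}+\frac{1}{y_k\oplus1}\prod_{k\to i}x_i^{|b_{ik}|}
\end{equation}
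is the \defit{exchange polynomial}.
As in \cite{PS26}, exchange polynomials are required to be nonzero, which is a restriction only in characteristic $2$.
For $I\subseteq[1,n]$, let $B_I$ be the principal submatrix on $I$.
Two properties are immediate from the mutation rules: mutation at $k\in I$ commutes with passing to $B_I$, and mutation at $k$ leaves $f_j$ unchanged if $j\ne k$ and $b_{jk}=0$.

The cluster algebra $A$ is the $D\bP$-algebra generated by the cluster variables of all seeds reached by mutations.
Let $F$ be its field of fractions.
For a seed $t$, let $L_t$ be the Laurent polynomial ring over $D\bP$ in its cluster variables, and let $z_t$ be the product of these variables.
The \defit{Laurent phenomenon} says that $A\subseteq L_t$.
Consequently,
\begin{equation}\label{e:laurent}
L_t=A[z_t^{-1}].
\end{equation}
Over $\bZ$ the inclusion is \cite[Theorem~3.1]{FZ02}.
It follows over $D$ by applying $\bZ\bP\to D\bP$ to the coefficients of the Laurent expansions, since this preserves the exchange relations.

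An arrow $i\to j$ is a \defit{covering pair} if it lies on no bi-infinite directed path (vertices may repeat).
The \defit{Banff matrices} are defined recursively: a matrix is Banff if it is zero, or if it can be mutated to a matrix with a covering pair $i\to j$ such that deleting the index $i$ and deleting the index $j$ both give Banff matrices.
These are the matrices on which the Banff algorithm can succeed.
Stopping at acyclic matrices gives the same class, because in an acyclic matrix every arrow is a covering pair.
The recursion is witnessed by a finite tree of choices.
Such a tree can be verified, so if it is not supplied, a search finds one.

\smallskip
From now on $D$ and $\bP$ are fixed as in Theorem~\ref{t:main}, and we write
\[
D\bP=R[x_{n+1}^{\pm1},\dots,x_N^{\pm1}],
\]
where $R$ is a computable Krull domain with splitting algorithm and field of fractions $K$.
If $\bP$ is finitely generated, take $R=D$ and let $x_{n+1},\dots,x_N$ be a basis of $\bP$.
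Otherwise take $R=D\bP$ and $N=n$.
Thus every $L_t$ is a Laurent polynomial ring in $N$ variables over $R$.
By substituting exchange relations, we can express any element of $F$ in these variables.

\section{Finitely Many Seeds Suffice}\label{s:cover}

In this section we compute finitely many seeds whose Laurent polynomial rings intersect in $A$.
For the induction, we allow some cluster variables to be inverted.

\begin{lemma}\label{l:cover}
Fix a seed of $A$ with cluster $(x_1,\dots,x_n)$ and exchange matrix $B$.
For $I\subseteq[1,n]$, let $A_I=A[x_j^{-1}:j\notin I]$.
If $B_I$ is Banff, one can compute finitely many seeds $t$ such that $\bigcap_tL_t\subseteq A_I$.
\end{lemma}

\begin{proof}
We use induction on $|I|$.
Mutations at indices in $I$ do not change $A_I$, so we may assume that one of the following cases holds.

\smallskip\noindent
\textbf{Case 1: $B_I=0$.}
For $i\in I$, the polynomial $f_i$ lies in $S=R[x_j^{\pm1}:j\in[1,N]\setminus I]\subseteq A_I$, and mutations at the other indices in $I$ do not change it.
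For each $J\subseteq I$, take the seed in which $x_i$ is replaced by $x_i'=f_i/x_i$ for all $i\in J$.
Let $g=\sum_{\vec m\in\bZ^I}g_{\vec m}\vec x^{\vec m}$, with $g_{\vec m}\in S$, lie in all the corresponding Laurent polynomial rings.
Fix $\vec m$ and put $J=\{\,i\in I:m_i<0\,\}$.
Then
\[
g_{\vec m}\vec x^{\vec m}=\Big(g_{\vec m}\prod_{i\in J}f_i^{m_i}\Big)\prod_{i\in J}(x_i')^{-m_i}\prod_{i\in I\setminus J}x_i^{m_i}.
\]
The first factor on the right is a coefficient of $g$ in the seed belonging to $J$, so it lies in $S$.
The remaining exponents are nonnegative.
Hence every term of $g$ lies in $A_I$.

\smallskip\noindent
\textbf{Case 2: $B_I$ has a covering pair $i\to j$, and $B_{I\setminus\{i\}}$ and $B_{I\setminus\{j\}}$ are Banff.}
Suppose that a prime ideal $P$ of $A_I$ contains $x_i$ and $x_j$.
The set $Z=\{\,k:x_k\in P\,\}$ is contained in $I$.
For $k\in Z$ we have $f_k\in P$, so one of the two products in \eqref{e:exchange} lies in $P$ if and only if the other does.
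In other words, there is an arrow from $Z$ to $k$ if and only if there is an arrow from $k$ to $Z$.
Then $i\to j$ extends to a bi-infinite path in $Z$, a contradiction.

Thus $x_i$ and $x_j$ generate the unit ideal of $A_I$, and so do any powers of them.
This gives
\[
A_I=A_I[x_i^{-1}]\cap A_I[x_j^{-1}]=A_{I\setminus\{i\}}\cap A_{I\setminus\{j\}},
\]
and we take the union of the two sets of seeds provided by induction.
\end{proof}

\begin{corollary}\label{c:walk}
If the initial exchange matrix is Banff, one can compute seeds $t_0,\dots,t_l$, starting at the initial seed and each a mutation of the previous one, such that $A=L_{t_0}\cap\dots\cap L_{t_l}$.
In particular, membership of an element of $F$ in $A$ is decidable.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l:cover} with $I=[1,n]$ and join the resulting seeds by mutations.
The intersection is contained in $A$ by the lemma, and contains $A$ by the Laurent phenomenon.
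\end{proof}

\section{Computing Factorizations}\label{s:factor}

In this section we reduce factorization to the membership test.
The Banff property is not assumed.

Let $\vec x=(x_1,\dots,x_N)$ belong to the initial seed, and let $L=R[\vec x^{\pm1}]$.
Let $\cI$ be the set of irreducible polynomials in $K[\vec x]$ that are monic for the lexicographic order and are not variables.
Since $K[\vec x]$ is factorial, every $g\in F^\times$ has a unique expression
\begin{equation}\label{e:normal}
g=c(g)\,x_1^{\ord_1g}\cdots x_N^{\ord_Ng}\,h(g),
\end{equation}
with $c(g)\in K^\times$, with $\ord_ig\in\bZ$, and with $h(g)$ in the free abelian group $H\subseteq F^\times$ generated by $\cI$.
The maps $c$, $\ord_i$, and $h$ are group homomorphisms.

If $0\ne g\in L$, then $c(g)\in R$ is the leading coefficient of $g$, the factor $h(g)$ is a monic polynomial, and $\ord_ig$ is the least exponent of $x_i$ in $g$.
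In this case, let $g^{(i)}\in R[x_j^{\pm1}:j\ne i]$ be the coefficient of $x_i^{\ord_ig}$ in $g$.
The map $g\mapsto g^{(i)}$ is multiplicative.

\begin{lemma}\label{l:bound}
Let $0\ne a\in A$, and suppose that $x_i$ is not a unit of $A$.
Then there is a largest $e_i\ge0$ such that $f_i^{e_i}$ divides $a^{(i)}$ in $L$, and every factor $b$ of $a$ in $A$ satisfies
\[
-e_i\le\ord_ib\le\ord_ia+e_i.
\]
\end{lemma}

\begin{proof}
Necessarily $i\le n$.
The two products in \eqref{e:exchange} share no variable.
So $f_i$ can be a unit of $L$ only if both are empty and $f_i\in(D\bP)^\times$, which would make $x_i$ a unit of $A$.
Hence $f_i$ is a nonunit of the Krull domain $L$, and $e_i$ exists.

Let $a=bd$ with $b,d\in A$, and put $m=\ord_ib$.
Substitute $x_i=f_i/x_i'$ into $b$.
Since $f_i$ does not involve $x_i$, the coefficient of $(x_i')^{-m}$ is $f_i^mb^{(i)}$.
By the Laurent phenomenon for the mutated seed, this coefficient lies in $L$.
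Multiplying by $d^{(i)}$ gives $f_i^ma^{(i)}\in L$, so $m\ge-e_i$.
By symmetry, $\ord_ia-m=\ord_id\ge-e_i$.
\end{proof}

\begin{proposition}\label{p:factor}
If membership in $A$ is decidable, one can compute all factorizations of a nonzero $a\in A$ into atoms, up to order and associates.
\end{proposition}

\begin{proof}
Let $b$ be a factor of $a$.
After multiplying $b$ by a unit, we may assume $\ord_ib=0$ whenever $x_i\in A^\times$.
The other exponents $\ord_ib$ are bounded by Lemma~\ref{l:bound}, and trial division computes the bounds.
Moreover, $c(b)$ is a factor of $c(a)$ in $R$, and $h(b)$ is a monic factor of $h(a)$ in $K[\vec x]$.
By \eqref{e:normal} and Section~\ref{ss:computable}, we can therefore write down a finite list that contains an associate of every factor of $a$.
Keep the entries $b$ with $b\in A$ and $a/b\in A$, and remove associates by testing quotients for membership.
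This leaves a set $T$ of representatives for the factors of $a$.

A nonunit $b\in T$ is an atom if and only if no other nonunit in $T$ divides it.
The partial products of a factorization of $a$ are pairwise non-associated factors of $a$, so a factorization has fewer than $|T|$ atoms.
It remains to test which of the finitely many products of fewer than $|T|$ atoms from $T$ are associated to $a$.
\end{proof}

\section{Computing the Class Group}\label{s:class}

In this section we compute $\Cl(A)$ from the seeds of Corollary~\ref{c:walk} and finish the proof of Theorem~\ref{t:main}.
Write $L_k=L_{t_k}$ and $z_k=z_{t_k}$, so that $L_0=L$.
For $k\in[1,l]$, let $g_k$ be the exchange polynomial of the mutation between $t_{k-1}$ and $t_k$, and define
\[
E_k=\{\,v\in\htop(L_k):v(g_k)>0\text{ and }v(z_j)>0\text{ for all }j<k\,\}.
\]
These sets are finite and computable: list the prime divisors of $g_k$ in $L_k$ and evaluate them at $z_0,\dots,z_{k-1}$.
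Let $E=E_1\cup\dots\cup E_l$.

\begin{lemma}\label{l:primes}
The ring $A$ is a Krull domain, and $\htop(A)$ is the disjoint union of $\htop(L)$ and $E_1,\dots,E_l$.
\end{lemma}

\begin{proof}
By \ref{k:family} and Corollary~\ref{c:walk}, the ring $A$ is a Krull domain with $\htop(A)\subseteq\bigcup_k\htop(L_k)$.
By \ref{k:local} and \eqref{e:laurent}, we have $\htop(L_k)=\{\,v\in\htop(A):v(z_k)=0\,\}$.
Partition $\htop(A)$ according to the least $k$ with $v(z_k)=0$.
For $k=0$ we get $\htop(L)$.
For $k\ge1$ we get $E_k$, because $z_{k-1}$ equals $g_k$ times a unit of $L_k$, so that the condition $v(g_k)>0$ in the definition of $E_k$ follows from $v(z_{k-1})>0$.
\end{proof}

\begin{proposition}\label{p:class}
For $i\in[1,n]$, let $\vec c_i=(v(x_i))_{v\in E}$.
Then
\[
\Cl(A)\cong\Cl(R)\oplus\bZ^E/\langle\vec c_1,\dots,\vec c_n\rangle.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:primes} and \ref{k:laurent},
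\[
\Div(A)=\bZ^{(\cI)}\oplus\Div(R)\oplus\bZ^E.
\]
The first component of $\dv_A$ maps $H$ isomorphically onto $\bZ^{(\cI)}$, and it vanishes on the terms $c\,\vec x^{\vec m}$ with $c\in K^\times$ and $\vec m\in\bZ^N$.
By \eqref{e:normal}, the group $\Cl(A)$ is therefore the quotient of $\Div(R)\oplus\bZ^E$ by the divisors of these terms.

Applying \ref{k:laurent} to $L_k$ shows that each $v\in E_k$ restricts on $K^\times$ either to zero or to a prime divisor of $R$.
So there is a homomorphism $\lambda\colon\Div(R)\to\bZ^E$ with $\lambda(\dv_Rc)=(v(c))_{v\in E}$ for all $c\in K^\times$.
Since $x_{n+1},\dots,x_N$ are units of $A$,
\[
\dv_A(c\,\vec x^{\vec m})=\Big(\dv_Rc,\ \lambda(\dv_Rc)+\sum_{i=1}^nm_i\vec c_i\Big).
\]
The automorphism $(\mathfrak a,\vec e)\mapsto(\mathfrak a,\vec e-\lambda(\mathfrak a))$ of $\Div(R)\oplus\bZ^E$ carries the group of these divisors onto $\dv_R(K^\times)\oplus\langle\vec c_1,\dots,\vec c_n\rangle$.
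\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set $E$ and the vectors $\vec c_i$ are computable, and $\Cl(R)$ belongs to the fixed data.
So Proposition~\ref{p:class} gives (1).
The Krull domain $A$ is factorial if and only if the fixed ring $R$ is factorial and the $\vec c_i$ generate $\bZ^E$.
The Smith normal form decides the latter condition, which gives (2).
Part (3) follows from Corollary~\ref{c:walk} and Proposition~\ref{p:factor}.
\end{proof}

\begin{example}
Consider $1\to2\to3$ over $\bQ$ with trivial coefficients, so that $f_1=f_3=1+x_2$ and $f_2=x_1+x_3$.
The seeds from Lemma~\ref{l:cover} are visited by mutating at $1,3,1,3,2$.
The fourth step returns to the initial seed and contributes nothing.
The other steps contribute one prime divisor each, with values $(1,0,0)$, $(1,0,1)$, $(0,0,1)$, and $(0,1,0)$ on $(x_1,x_2,x_3)$.
Hence $\Cl(A)\cong\bZ$, in agreement with \cite{GELS19}.

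For $a=1+x_2$, Lemma~\ref{l:bound} gives $(e_1,e_2,e_3)=(1,0,1)$.
The candidate factors are $x_1^{m_1}x_3^{m_3}h$ with $|m_1|,|m_3|\le1$ and $h\in\{1,a\}$.
The membership test leaves $1$, $x_1$, $x_1'$, $x_3$, $x_3'$, and $a$.
So $a=x_1x_1'=x_3x_3'$ are the only factorizations.
\end{example}

\section{Final Observations}\label{s:final}

We record what else the argument gives, and explain why the assumptions on $D$ and $\bP$ are needed.

\subsection{Beyond the Banff Property}

Let $U=\bigcap_tL_t$, with $t$ ranging over all seeds, be the upper cluster algebra.

\begin{corollary}
Theorem~\ref{t:main} holds for every seed whose cluster algebra is locally acyclic.
Part \textup{(3)} holds for every seed with $A=U$.
\end{corollary}

\begin{proof}
Let $A$ be locally acyclic in the sense of \cite{M14}.
Then there are finitely many pairs, each consisting of a seed and a set $I$ with $B_I=0$, such that the associated products $d=\prod_{j\notin I}x_j$ generate the unit ideal of $A$.
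Such a family, together with an expression of $1$ as a combination of the elements $d$ whose coefficients are polynomials in cluster variables, can be verified.
Hence a search finds one.
Now $A=\bigcap_dA[d^{-1}]$, and Lemma~\ref{l:cover} applies to each $A[d^{-1}]$.
This gives the conclusion of Corollary~\ref{c:walk}, which is all that we used.

If $A=U$ and $g\in F$, search simultaneously for an expression of $g$ as a polynomial in cluster variables over $D\bP$, and for a seed $t$ with $g\notin L_t$.
Exactly one search succeeds.
So membership is decidable, and Proposition~\ref{p:factor} applies.
\end{proof}

\subsection{Finite Laurent Intersection Rings}

An \defit{explicit FLIR} over $R$ is a ring $A=L_0\cap\dots\cap L_l\subseteq K(\vec x)$, where each $L_k$ is a Laurent polynomial ring over $R$ with field of fractions $K(\vec x)$, its variables lie in $A$, and the changes of variables are given.
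The proof above also yields \cite[Theorem~4.14]{PS26}.

\begin{corollary}
An explicit FLIR $A$ over $R$ is a computable Krull domain with splitting algorithm, and all factorizations of its nonzero elements can be computed.
\end{corollary}

\begin{proof}
Let $z_k$ be the product of the variables of $L_k$.
Then $L_k=A[z_k^{-1}]$, and Lemma~\ref{l:primes} and Proposition~\ref{p:class} hold, with the same proofs, for $g_k=z_{k-1}$ and $n=N$.
So $\htop(A)$ is enumerated by $\cI\sqcup\htop(R)\sqcup E$, and membership in $A$ and the map $\dv_A$ are computable.
Given a divisor, subtract $\dv_A(h)$ for the $h\in H$ with the same first component, leaving $(\mathfrak a,\vec e)\in\Div(R)\oplus\bZ^E$.
Its class is $([\mathfrak a],[\vec e-\lambda(\mathfrak a)])$.
Multivariate factorization over $K$ gives a splitting algorithm for $K(\vec x)$.
Finally, factors in $A$ can now be listed as in Section~\ref{ss:computable}, and the last paragraph of the proof of Proposition~\ref{p:factor} turns them into factorizations.
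\end{proof}

\subsection{The Assumptions on the Coefficients}\label{ss:hypotheses}

Both counterexamples have rank one and $B=(0)$.

First, let $D$ be a computable field of characteristic $0$ without a splitting algorithm \cite{FS56}, and let $\bP$ be trivial.
Then $A=D[x,2/x]=D[x^{\pm1}]$, so part (3) of Theorem~\ref{t:main} fails.

Second, let $D=\bQ$, and let $W\subseteq\bZ_{\ge0}$ be computably enumerable but undecidable.
Let $\bP$ be the group generated by independent variables $u_e$ for $e\ge0$, together with $u_e^{1/3}$ for $e\in W$, and let $\oplus$ be the minimum of exponents.
Enumerating its elements makes $\bP$ a computable semifield.
The ring $\bQ\bP$ is a Laurent polynomial ring in countably many variables, and hence factorial.
In it, $1+u_e$ is prime if $e\notin W$, and is a product of two non-associated primes if $e\in W$.
So part (3) fails for the coefficient $y=1$, where $A=\bQ\bP[x^{\pm1}]$.
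For $y=u_e$ we have $A=\bQ\bP[x,(1+u_e)/x]$.
The formula in Proposition~\ref{p:class} only needs $R$ to be a Krull domain, and with $R=\bQ\bP$ it gives $\Cl(A)=0$ if $e\notin W$ and $\Cl(A)\cong\bZ$ if $e\in W$.
Thus parts (1) and (2) fail as well.

\subsection{An Open Question}

Factorizations need only a membership test, whereas for the class group we must know that a given list of seeds is long enough.

\begin{question}
Is there an algorithm that computes $\Cl(A)$ from a seed, assuming only that $A=U$ and that $A$ is a Krull domain?
\end{question}

\end{document}
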